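# Broué's conjecture for 3-blocks with the local structure of the defect two block of Co₁

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $\mathcal O$ is a complete discrete valuation ring of characteristic $0$ with algebraically closed residue field $\Bbbk$ of characteristic $3$. Say that a block $b$ of a finite group has **type $D_8$** if it has defect $2$, $k(b)=9$ and $l(b)=5$. This is a local condition: it says that the Brauer correspondent of $b$ is Morita equivalent to $\mathcal O[S_3\wr S_2]$ (Lemma 2).

**Previous results.** Koshitani, Müller and Noeske [KMN1] proved Broué's abelian defect group conjecture for one block of this type, in $Co_1$, by showing that it is Puig equivalent to the principal block of $S_6$. For defect group $C_3\times C_3$ the conjecture is also known for:

- all principal blocks [KK];
- particular families, such as the symmetric groups [CR];
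- various individual sporadic blocks, for example [KMü, KMN2, KMN3];
- over $\Bbbk$, all blocks with one simple module [Ke].

For an arbitrary block of type $D_8$, the best result I know is Sambale's [Sa]: it is isotypic to its Brauer correspondent. The recently announced proof of Donovan's conjecture [OA] gives finiteness of the number of Morita classes, but no list and no derived equivalences.

**New results.**

**Theorem A.** *Let $H$ be one of $S_3\wr S_2$, $S_6$, $S_7$, $A_8$. If a $3$-block of any finite group has the same Cartan matrix as the principal block of $H$, then the two blocks are Morita equivalent over $\mathcal O$.*

Let $\mathscr E$ consist of $Fi_{24}'$, the Baby Monster and its double cover, and the perfect central extensions of $L_3(4)$, $F_4(2)$, ${}^2E_6(2)$ by non-trivial $2$-groups. Call a group $X$ *exceptional* if $Z(X)$ is a $3'$-group and $C_X(N)=Z(X)$ for some normal subgroup $N\in\mathscr E$. Up to Morita equivalence, the blocks of exceptional groups are blocks of finitely many explicit twisted group algebras.

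**Theorem B.** *Let $b$ be a block of type $D_8$ of an arbitrary finite group $G$. Suppose that $b$ is not Morita equivalent over $\Bbbk$ to a block of an exceptional group, or that $G$ is quasi-simple and not in $\mathscr E$. Then:*

1. *$b$ is Morita equivalent over $\mathcal O$ to the principal block of exactly one of $S_3\wr S_2$, $S_6$, $S_7$, $A_8$;*
2. *Broué's conjecture holds for $b$ over $\mathcal O$.*

So the Morita and derived equivalences of [KMN1] extend from one block to all blocks with the same local structure, apart from finitely many possible Morita classes. For example, the non-principal unipotent block of defect two of $F_4(q)$, $q\equiv2,5\pmod 9$, is Morita equivalent to the block of $Co_1$.

I do not treat the exceptional groups, and I do not prove that the equivalences are splendid, as they are in [KMN1]. Theorem A is independent of the classification of finite simple groups. Theorem B uses the classification and published decomposition matrices, including that of [KMN1].

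The proof of Theorem A uses Plesken's theory of graduated orders [Pl], which Eisele applied to defect two blocks of symmetric groups [Ei1]. It replaces knowledge of the Ext-quiver by the vanishing of $HH^1(\mathcal OG)$. The use of this vanishing as a rigidity condition also comes from Eisele [Ei2].

## 2. Cartan matrices

Outside Section 3 we take $\mathcal O$ large enough. Write $\langle\,,\rangle'$ for the scalar product over $3$-regular elements. Its Gram matrix on $\mathrm{IBr}(b)$ is the inverse Cartan matrix. Let $\rho(b)$ be the largest eigenvalue of the Cartan matrix. A block of defect two has at most nine irreducible characters, all of height zero (Brauer–Feit).

The four decomposition matrices are as follows [MAt]. Each word lists the modular constituents of one ordinary character. We call the simple modules $a,b,c,d$ *even* and $x,y$ *odd*.

| $H$ | rows of the decomposition matrix |
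|---|---|
| $S_3\wr S_2$ | $a,\ b,\ c,\ d,\ x,\ acx,\ adx,\ bcx,\ bdx$ |
| $S_6$ | $a,\ b,\ ax,\ ay,\ bx,\ by,\ cx,\ cy,\ abcxy$ |
| $S_7$ | $c,\ x,\ y,\ ax,\ ay,\ bx,\ by,\ acxy,\ bcxy$ |
| $A_8$ | $a,\ b,\ c,\ y,\ ax,\ bx,\ abxy,\ acy,\ bcy$ |

We use the following results of Kiyota [Ki] for defect group $C_3^2$ and inertial quotient $E$.

- If $|E|\le2$, then $l\le 2$.
- If $E=C_2^2$, then $(k,l)=(9,4)$ or $(6,1)$.
- If $E=D_8$, then $(k,l)=(9,5)$ or $(6,2)$.
- If $l=5$ and $E\ne D_8$, then $k=6$ and $E$ is $C_8$ or $Q_8$.

**Lemma 1.** *Let $b$ have defect group $C_3^2$, $k(b)=9$, and $E=D_8$ or $C_2^2$.*

(a) *The reductions of the nine characters are distinct. Up to sign, they are exactly the shortest non-zero vectors of $\mathbb Z\mathrm{IBr}(b)$. Hence the Cartan matrix determines the decomposition matrix.*

(b) *If $E=D_8$, the Cartan determinant is $81$, and every non-zero generalised projective character has norm at least $3$.*

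(c) *If $E=D_8$, all simple modules lift, and $\rho(b)=9$, then $b$ has the decomposition matrix of $S_3\wr S_2$.*

*Proof.* By [Sa, Theorem 3], blocks with defect group $C_3^2$ and the same $E$, $k$, $l$ are isotypic. So it suffices to check (a) and (b) for $S_3\times S_3$ and $S_3\wr S_2$.

For $S_3\times S_3$ the lattice is a rescaling of $A_2\otimes A_2$, whose shortest vectors are the $18$ products of roots. For $S_3\wr S_2$, inverting the Cartan matrix identifies the lattice with
$$\Big\{v\in\mathbb Z^6:\sum v_i=0\Big\},\qquad 9\langle v,v\rangle'=3\sum v_i^2-(v_1+v_2+v_3)^2 .$$
The characters are, up to sign, the vectors $e_i-e_j$ with $i\le3<j$. The form has value $5$ on these, value $6$ on the other roots, and value at least $\frac32\sum v_i^2\ge6$ on all other non-zero vectors. Up to the same signs, generalised projective characters are the $3\times3$ integer arrays $(f_i-f_j)_{i\le 3<j}$. A non-zero such array has at least three non-zero entries. The determinant is read from the table. This proves (a) and (b).

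For (c), regard the nine reductions as oriented edges of $K_{3,3}$. The five irreducible ones form a spanning tree, and each other edge is the sum of a directed path in this tree. The tree is a double star, a path, or a tree with three legs of lengths $1,2,2$.

In the last case, any two edges at the centre would consist of one incoming and one outgoing edge, which is impossible. For a path, the Cartan numbers sum to $5+3\cdot9+25=57$, so $\rho(b)\ge57/5>9$. The double star gives the matrix of $S_3\wr S_2$. ∎

**Lemma 2.** *A block has type $D_8$ if and only if its Brauer correspondent is Morita equivalent to $\mathcal O[S_3\wr S_2]$. A block as in Theorem A has type $D_8$.*

*Proof.* Each of these conditions forces defect two and a non-cyclic defect group $D$. The Brauer correspondent is Morita equivalent to some $\mathcal O_\alpha[D\rtimes E]$ [Kü]. By Rouquier's theorem ([Ro], [Li, Appendix]) it is stably equivalent of Morita type to the block, so the Cartan determinants agree.

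This determinant is $81$ for $E=D_8$ with $\alpha$ trivial. It is $9$ for $E=D_8$ with $\alpha$ non-trivial, and for $E=C_8,Q_8$. A block of defect two with $l=2$ has determinant at most $27$. Both claims now follow from Kiyota's list and Lemma 1(b). ∎

## 3. Proof of Theorem A

It suffices to work over $\mathcal O=W(\Bbbk)$, with fraction field $K$. By Lemmas 1 and 2, the given block of $\mathcal OG$ has the decomposition matrix of $H$. Its rows are distinct, so the characters are $K$-valued. The Brauer group of $K$ is trivial, so $K$ splits the block. We show that the basic order $\Lambda$ is determined by the decomposition matrix.

Embed $\Lambda$ in a product of nine matrix algebras, with diagonal primitive idempotents $e_i$. It is self-dual for the form
$$T=\tfrac19\sum_\chi u_\chi\operatorname{tr}_\chi,\qquad u_\chi=9\chi(1)/|G|\in\mathcal O^\times .$$
We have
$$9\langle\chi,\psi\rangle'=u_\chi\,\omega_\chi\Big(\sum_{g\ 3\text{-regular}}\psi(g^{-1})g\Big).$$
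The central characters $\omega_\chi$ agree modulo $3$, and $9\langle\psi,\psi\rangle'=5$. So the decomposition matrix determines $(u_\chi)$ modulo $3$ up to a common scalar.

Let $X_{ij}$ be the set of characters containing both $i$ and $j$, so that $|X_{ij}|=c_{ij}$. Then $M_{ij}=e_i\Lambda e_j$ is a lattice in $K^{X_{ij}}$, and $M_{ji}$ is its dual. The table gives $c_{ii}\ge3$, and $c_{ij}\le2$ for $i\ne j$.

**Step 1: diagonal pieces.** The order $M_{ii}$ is local and $T(M_{ii})\subseteq\mathcal O$. Hence
$$M_{ii}\subseteq\Big\{\alpha\cdot1+3z:\ \alpha\in\mathcal O,\ z\in\mathcal O^{X_{ii}},\ \sum u_\chi z_\chi\equiv0 \bmod 3\Big\}.\tag{1}$$
Both sides have colength $c_{ii}$ in $\mathcal O^{X_{ii}}$, the left side by self-duality. So equality holds.

**Step 2: off-diagonal pieces.** Let $3^{m^\chi_{ij}}\mathcal O$ be the projection of $M_{ij}$ to the coordinate $\chi$. Then $m^\chi_{ij}+m^\chi_{jl}\ge m^\chi_{il}$. For $i\neq j$ put $\delta^\chi_{ij}=m^\chi_{ij}+m^\chi_{ji}$.

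If $M_{ij}$ is the direct sum of its projections, duality gives $\delta^\chi_{ij}=2$. Otherwise $X_{ij}=\{\chi,\psi\}$, and we call the pair $\{i,j\}$ *glued*. By (1) and $c_{ii}\ge3$, the lattice $M_{ij}$ contains three times each of its projections. Hence
$$M_{ij}=\{(3^{m^\chi_{ij}}\alpha,\,3^{m^\psi_{ij}}\beta):\ \alpha,\beta\in\mathcal O,\ \beta\equiv\gamma_{ij}\alpha \bmod 3\}$$
for some $\gamma_{ij}\in\Bbbk^\times$. Duality now gives $\delta^\chi_{ij}=\delta^\psi_{ij}=1$ and $u_\chi+\gamma_{ij}\gamma_{ji}u_\psi=0$ in $\Bbbk$.

**Step 3: many pairs are glued.** Let $\Gamma$ be the connected bipartite graph joining each character to its constituents. Its cycle rank is $\sum c_{ii}-13$, which is $4,6,6,5$ in the four cases. A glued pair defines a square $i,\chi,j,\psi$ in $\Gamma$. We claim that these squares span $H_1(\Gamma;\Bbbk)$.

Let $f$ be an $\mathcal O$-valued function on the edges such that
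$$f(\chi,i)-f(\chi,j)\equiv f(\psi,i)-f(\psi,j)\pmod3$$
for every glued pair. View $f$ as a diagonal element of $K\Lambda$. By Step 2, $[f,\Lambda]\subseteq\Lambda$. On the other hand,
$$HH^1(\mathcal OG)=\bigoplus_{g}\operatorname{Hom}(C_G(g),\mathcal O)=0,$$
where $g$ runs over class representatives. So $HH^1(\Lambda)=0$, and $f=\lambda+z$ with $\lambda\in\Lambda$ and $z\in Z(K\Lambda)$. Since $\lambda$ is diagonal, (1) gives $f(\chi,i)\equiv\alpha_i+z_\chi \pmod 3$ for suitable $\alpha_i$. Thus every $\Bbbk$-valued cochain vanishing on the glued squares is a coboundary. This proves the claim.

**Step 4: which pairs are glued.** The only pair of equal parity with $c_{ij}=2$ is $\{x,y\}$ for $S_7$. Suppose it is glued. The characters $ax$ and $ay$ lie on cycles of $\Gamma$, so by Step 3 the pairs $\{a,x\}$ and $\{a,y\}$ are glued too.

At $\chi=acxy$, the positive integers $m_{ax}+m_{xy}+m_{ya}$ and $m_{ay}+m_{yx}+m_{xa}$ then sum to $3$, so one of them is $1$. But $\chi$ is the only character containing $a$, $x$ and $y$. So $M_{aa}$ contains an element of valuation $1$ supported at $\chi$ alone. This contradicts (1).

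The numbers of pairs of opposite parity with $c_{ij}\ne0$ are $4,6,6,5$. By Step 3 they are therefore all glued, and their squares are linearly independent.

**Step 5: normalisation.** Fix a character with more than one constituent. It contains both parities. By Step 4, $\delta_{ij}=1$ for opposite parities and $\delta_{ij}=2$ for equal parities.

Suppose $i\ne i'$ have equal parity and $j$ has the other parity. Adding the triangle inequalities for $m_{ii'}$ and $m_{i'i}$ through $j$ gives $2\le2$. Hence
$$m_{ii'}=m_{ij}+m_{ji'}.\tag{2}$$
Choose $i_0$ even and $j_0$ odd. After conjugating by a diagonal matrix, $m_{ij_0}=m_{i_0j}=0$ for all even $i$ and odd $j$. Then (2) gives $m_{ij}=0$ whenever $i$ is even and $j$ is odd, and $m_{ij}=1$ for all other $i\ne j$.

Finally, conjugation by diagonal units changes the constants $\gamma_{ij}$ ($i$ even, $j$ odd) through the homomorphism
$$(\Bbbk^\times)^{\text{edges}}\to(\Bbbk^\times)^{\text{glued squares}}$$
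given by alternating products. It is surjective, because the squares are independent and $\Bbbk^\times$ is divisible. So all these constants can be made $1$. Every $M_{ij}$, and hence $\Lambda$, is now determined. ∎

## 4. Transfer lemmas

**Lemma 3.** *Let $N\trianglelefteq Y$ have $3'$-index, and let the block $b$ of $Y$ cover the block $c$ of $N$.*

(a) *A $Y$-stable set of irreducible characters of $N$ has irreducible, pairwise distinct reductions if and only if the set of irreducible characters of $Y$ above it does.*

(b) *$\rho(b)=\rho(c)$* (cf. [KW]).

(c) *Suppose $c$ has defect two and nine characters, all fixed by the stabiliser of $c$, and $Y/N$ is solvable. Then $b$ has one character above each of them, and the decomposition matrices agree.*

(d) *Suppose $|Y:N|=2$. Then either the decomposition matrices agree, or $l(b)=2f+(l(c)-f)/2$, where $f$ counts the $Y$-invariant elements of $\mathrm{IBr}(c)$. In particular they agree if $l(b)=l(c)=5$.*

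*Proof.* (a) Let $\varepsilon$ be the central idempotent of the set. The two conditions say that $\varepsilon\mathcal ON$ and $\varepsilon\mathcal OY$, respectively, have semisimple reduction. The second order is a crossed product of the first with a $3'$-group, so the conditions are equivalent.

(b) By Fong–Reynolds we may assume $c$ is stable. Restriction preserves semisimple modules and projective covers. It therefore carries a positive eigenvector of the Cartan map to a positive eigenvector with the same eigenvalue.

(c) Ascend a subnormal series with prime indices $r$. At a non-stable step use Fong–Reynolds. At a stable step all nine characters are invariant, since they lie over distinct invariant characters of $c$. A unique covering block would have $9r>9$ characters. So there are $r$ covering blocks, and restriction identifies their decomposition matrices with the one below.

(d) The matrices agree unless $c$ is stable and $b$ is the only block covering it. In that case count by Clifford theory. ∎

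In the next two lemmas, $c$ and $b$ are arbitrary blocks. We let $R$ be the functor from $c$-modules to $b$-modules given by a bimodule that is projective on both sides, and $R^*$ its adjoint.

**Lemma 4.** *Let $\mathcal B\subseteq\mathrm{Irr}(c)$ and $\mathcal B'\subseteq\mathrm{Irr}(b)$ have reductions spanning $\mathbb Z\mathrm{IBr}(c)$ and $\mathbb Z\mathrm{IBr}(b)$. Suppose there are $m>0$ and a bijection $\chi\mapsto\chi'$ from $\mathcal B$ to $\mathcal B'$ with $R\chi=m\chi'$ and $R^*\chi'=m\chi$. Then the Cartan matrices agree, and so do the decomposition numbers of $\chi$ and $\chi'$.*

*Proof.* The maps $R/m$ and $R^*/m$ are mutually inverse and adjoint on the lattices of Brauer characters, so they are isometries. Both preserve the positive cones, so they match the irreducible Brauer characters. ∎

**Lemma 5.** *Let $c$ and $b$ have defect two. Let $\mu\in\mathrm{Irr}(c)$ be irreducible modulo $3$. Suppose $R\mu$ has no constituent in common with $R\mu'$ for any other $\mu'\in\mathrm{Irr}(c)$. Then the constituents of $R\mu$ have irreducible, pairwise distinct reductions.*

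*Proof.* Write $\varepsilon_\chi$ for the central idempotent of a character $\chi$, and let $P$ be the projective cover of the reduction of $\mu$. Since $\varepsilon_\mu c$ is a full matrix ring, self-duality of $c$ gives $P\cap\varepsilon_\mu P=9\varepsilon_\mu P$. Put $Q=RP$, and let $\varepsilon$ be the sum of the idempotents of the constituents of $R\mu$. Exactness and the hypothesis give
$$Q\cap\varepsilon Q=9\varepsilon Q.$$

Let $V$ be any lattice affording a constituent $\chi$. Self-duality of $b$ gives $9\operatorname{End}_{\mathcal O}(V)\subseteq b$. Hence $9\operatorname{End}_{\mathcal O}(V)Q\subseteq9\varepsilon Q$, so $\varepsilon Q$ is stable under the maximal order $\operatorname{End}_{\mathcal O}(V)$. This order is therefore independent of $V$. So $V$ is unique up to scalars, and its reduction is irreducible.

It also follows that $\varepsilon Q=\bigoplus_\chi\varepsilon_\chi Q$. If two constituents had the same reduction, a quotient of its projective cover would be decomposable, which is impossible. ∎

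Call a block *flat* if every irreducible Brauer character has exactly one $3$-rational lift and $\rho$ equals the order of a defect group. Blocks of defect at most one are flat, by their Brauer trees. Tensor products of flat blocks are flat.

## 5. Isolated blocks of reductive groups

Let $\mathbf G$ be connected reductive over $\mathbb F_q$, with $3\nmid q$ and Frobenius map $F$. Assume that its centre is connected, that its derived subgroup $\mathbf K$ is simple and simply connected, and that $3\nmid|Z(\mathbf K^F)|$. Then $Z(\mathbf G)^F_3$ is a direct factor of $\mathbf G^F$ and of its Levi subgroups. We divide it out throughout this section.

Let $s\in\mathbf G^{*F}$ be an isolated semisimple $3'$-element, with centraliser $\mathbf C$. For a block in $\mathcal E_3(\mathbf G^F,s)$, call its characters in the Lusztig series $\mathcal E(\mathbf G^F,s)$ *marked*.

**Proposition 6.** *Such a block with defect group $C_3^2$ satisfies one of the following:*

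- *it is flat;*
- *it has the decomposition matrix of $S_6$, with marked rows $a,b,ax,ay,abcxy$;*
- *it has the decomposition matrix of $A_8$, with marked rows $a,ax,bx,abxy,acy$.*

### 5.1. Known facts

We use the following for $\mathbf G$ and its split Levi subgroups $\mathbf M$. The groups $\mathbf C_{\mathbf M}=C_{\mathbf M^*}(s)$ include all split Levi subgroups of $\mathbf C$.

**(J)** Jordan decomposition preserves defects and, up to sign, multiplicities in Deligne–Lusztig characters. It commutes with Harish-Chandra induction [DM; GM, §4.7; AM].

**(B)** Let $e$ be the order of $q$ modulo $3$. Through their marked characters, blocks with abelian defect groups correspond to those unipotent $e$-Harish-Chandra series of $\mathbf C^F$ whose cuspidal pair $(\mathbf L,\lambda)$ has central defect and relative Weyl group $W$ of order prime to $3$. The defect group is isomorphic to $Z^\circ(\mathbf L)^F_3$, and the inertial quotient is $W$ [FS, CE, En, KeM].

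If $\mathbf C$ has a factor of exceptional type (including ${}^3D_4$), then $s$ is central or $\mathbf C=E_7A_1<E_8$. By the tables of [En, KeM], the only such block with defect group $C_3^2$ is, up to a linear twist, the unipotent block of $F_4(q)$ with $\mathbf L$ of type $B_2$.

In all other cases, regard each $F$-orbit of simple factors of $\mathbf C$ as a classical group over a field $\mathbb F_Q$, and call it a *factor*. The weights of the series in the factors sum to $2$, and $W=C_2^2$ or $D_8$. Factors of positive weight have $(Q^2-1)_3=3$. There is no factor ${}^2A_n$ with $n\ge2$ and $Q\equiv-1\pmod 3$, since $3\nmid |W|$.

From the extended Dynkin diagrams, if there is more than one factor, then any factor with $Q\neq q$ has type $A_1$ or $A_3$. These types have no series of weight zero.

**(S)** *The reductions of the marked characters span the lattice of Brauer characters.* This is the argument of [GH]. Any character of the block lies in a series $\mathcal E(\mathbf G^F,st)$ with $t\in \mathbf C^F$ a $3$-element. Here $C_{\mathbf C}(t)$ is a Levi subgroup of $\mathbf C$: the prime $3$ is good for classical factors, and the only other centraliser in $F_4$, of type $A_2A_2$, gives characters of defect greater than two. Since $Z(\mathbf C)/Z^\circ(\mathbf C)$ is generated by $s$, we have $t\in Z^\circ(C_{\mathbf C}(t))$. So $t$ is central in an $F$-stable Levi subgroup of $\mathbf G^*$ containing $C_{\mathbf G^*}(st)$. On $3$-regular elements, the character therefore agrees up to sign with the Lusztig induction of a character in the series $s$.

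We also use the standard formula
$$\langle R_{\mathbf T}(\hat s),R_{\mathbf T'}(\hat s)\rangle'=\langle R_{\mathbf T}(\hat s),R_{\mathbf T'}(\hat s)\rangle/|\mathbf T^F|_3.\tag{3}$$
Below, $R$ is Harish-Chandra induction cut by the relevant blocks, and congruences on $q$ and $Q$ are modulo $3$.

### 5.2. Scopes moves

This is an adaptation of [Sc]. Consider a factor with $Q\equiv-1$ and weight $w\le2$. For a symbol $(X,Y)$, put
$$U=X_{\rm even}\cup Y_{\rm odd},\qquad V=X_{\rm odd}\cup Y_{\rm even},\qquad d=|U|-|V|,$$
shifted so that $0\in U\cap V$. Removing a $1$-cohook lowers one bead within $U$ or within $V$. So the series is determined by $|d|$ and by the total size $w$ of the two partitions with $\beta$-sets $U$ and $V$. If $w=0$, the symbol has defect $0$ or $1$, and so lies in the principal series of a split group.

One step of Harish-Chandra induction raises an entry of the symbol by $1$. This moves a bead from $V$ to $U$ or from $U$ to $V$, changing $d$ by $\pm2$.

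Put $V^+=\{0\}\cup(V+1)$ and $r=1-d$, and suppose $r\ge w$. Then $U\subseteq V^+$. The only way to reach $d+2r=r+1$ in $r$ steps is to move all $r$ beads of $V^+\setminus U$, in any of $r!$ orders. This interchanges the two partitions, so it gives $r!$ times a bijection between the two series.

In types $B$ and $C$, symbols are unordered and $r$ is even. The value $-(r+1)=d-2$ cannot be reached in $r$ steps, so there is no further contribution. In type $A$, the same argument on the $2$-abacus passes from the core $(r-1,\dots,1)$ to the core $(r,\dots,1)$ when $r\ge w$.

By (J), (S) and Lemma 4, we may therefore pass to a split Levi subgroup and replace a factor of type $A$, $B$ or $C$ with $Q\equiv-1$

- by $A_1$, if $w=1$;
- by $A_3$, $A_4$ or $B_2$, if $w=2$.

### 5.3. The flat cases

Suppose that $q\equiv1$, or that $\mathbf C$ is classical and no factor with $Q\equiv-1$ has weight two. Apply 5.2, obtaining $h\le2$ factors $A_1$ with $Q\equiv-1$.

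In every other factor, the characters concerned lie in one ordinary Harish-Chandra series, whose cuspidal character has central defect equal to their defect. For $Q\equiv1$ this is (B), and for weight zero it was noted in 5.2. The remaining case is ${}^2D_n$ of weight one with $Q\equiv-1$. There both symbols have defect two, so they lie in the principal series, whose torus has one factor $Q+1$.

Choose $\mathbf M$ so that $\mathbf C_{\mathbf M}$ consists of these cuspidal supports and the $h$ factors $A_1$. Let $c$ be the corresponding block of $\mathbf M^F$. It has defect two.

If $h=0$, then $c$ has a single marked character $\mu_\emptyset$. It is irreducible modulo $3$ by (S), and $\rho(c)=9$.

If $h>0$, the cuspidal supports are tori. For $I\subseteq\{1,\dots,h\}$, let $t_I$ be a product of elements of order $3$ in the factors $A_1$ indexed by $I$. Let $\mu_I$ be the semisimple character of the series $st_I$. Its reduction is $\bigotimes_{i\in I}(\mathrm{St}-1)\otimes\bigotimes_{i\notin I}1$. Inducing Gelfand–Graev characters gives projectives with marked parts $\bigotimes_{i\in I}\mathrm{St}\otimes\bigotimes_{i\notin I}(1+\mathrm{St})$. These two families are dual bases, so the $\mu_I$ reduce to the simple modules of $c$. By (3), the Cartan matrix is $3^{2-h}\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)^{\otimes h}$. Again $\rho(c)=9$.

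The factors $A_1$ are normal in $\mathbf C$ and contained in $\mathbf C_{\mathbf M}$. So by (J), each $\mu_I$ satisfies the hypothesis of Lemma 5. Every marked character occurs in the image of $R$. Hence every simple module is the reduction of a constituent $\chi$ of some $R\mu_I$.

Since $R^*\chi$ is a multiple of $\mu_I$, the functor $R$ intertwines the Cartan maps. Thus $\rho=9$. Moreover $l>1$, and if $W=D_8$ then $h=0$ and $l=5$. So $k=9$ by Kiyota's list. Lemma 1(a) now shows that the lifts are unique, and hence $3$-rational. It also shows that the Scopes moves preserved the whole decomposition matrix. The block is flat.

### 5.4. The remaining cases

Now $q\equiv2,5\pmod9$.

**The block of $F_4$.** Its marked characters are $\phi_{4,1},\phi'_{4,7},\phi''_{4,7},\phi_{4,13}$ and $B_{2,r}$. The first four correspond to the reflection representation twisted by the four linear characters. Harish-Chandra restriction to the principal block of the Levi subgroup $B_2$ sends the five characters to twice its five unipotent characters. So Lemma 4 reduces this case to $B_2$.

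Otherwise $\mathbf C$ has a factor of weight two over $\mathbb F_q$. The other factors have weight zero and are split over $\mathbb F_q$, so Lemma 4 lets us replace them by split tori. By 5.2, we may assume that $\mathbf C$ has type $A_3$, $A_4$, $B_2$, or split type $D_n$ with $n=t^2+2$. The ambient group has the same semisimple rank. So either $s$ is central, or $\mathbf G$ has type $C_n$, $q$ is odd, and $\mathbf C$ has type $D_n$ (including $D_3=A_3$).

**Types $A_4$ and $B_2$.** For $A_4$ the block has the decomposition matrix of $S_3\wr S_2$ [KMi], so it is flat. For $B_2$ it has the matrix of $S_6$ with the stated marking [OW].

**Type $A_3$.** The marked characters $\chi_4,\chi_{31},\chi_{22},\chi_{211},\chi_{1^4}$ are uniform. By (3), their Gram matrix is that of the unipotent characters of $GL_4(2)=A_8$. So by (S) and Lemma 1(b), projective characters of norm at most $5$ are indecomposable.

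Write projectives by their marked parts. Inducing Gelfand–Graev characters, and the defect zero character $\chi_{21}$ of the Levi subgroup $A_2$, gives the projectives
$$\Psi=(1,3,2,3,1),\quad \Phi_x=(0,1,1,1,0),\quad \Psi'=(0,0,1,1,1),$$
$$\Phi_y=(0,0,0,1,1),\quad \Phi_c=(0,0,0,0,1).$$
So the marked part of the decomposition matrix is unitriangular. Label its columns $a,x,b,y,c$. The projectives $\Phi_x,\Phi_y,\Phi_c$ have norms $3,4,3$ and are indecomposable.

Apply Lemma 5 to the character $\mu=\mu_{\{1,2\}}$ of the Levi subgroup with $\mathbf C_{\mathbf M}$ of type $A_1A_1$. Its hypothesis holds because the class of $t_{\{1,2\}}$ meets $\mathbf C_{\mathbf M}^F$ in a single class, which is regular there. The centraliser of this element in $\mathbf C$ has type $A_1(q^2)$, so $R\mu$ has two constituents. Hence its reduction
$$\chi_4-\chi_{31}+2\chi_{22}-\chi_{211}+\chi_{1^4}$$
is the sum of two distinct simple modules. It is orthogonal to $\Psi,\Phi_x,\Phi_y$, so it equals $b+c$. Its product with $\Psi'$ is $2$, so $\Psi'$ contains $\Phi_c$. The difference $\Phi_b=(0,0,1,1,0)$ has norm $4$ and is indecomposable.

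Harish-Chandra restriction to $A_2$ sends $\chi_4$ and $\chi_{22}$ to non-zero characters of different blocks. So $a$ is not a constituent of $\chi_{22}$. As $\Psi$ does not contain $\Phi_b$, it must contain $\Phi_x$ twice. The remainder $\Phi_a=(1,1,0,1,1)$ has norm $4$ and is indecomposable. So the Cartan matrix and the marked rows are those of $A_8$, and Lemmas 1 and 2 give the whole matrix.

**Type $D_n$, $n=t^2+2$.** Pass to $\widehat G_n=O^+_{2n}(q)$ if $s$ is central, and to $\widehat G_n=Sp_{2n}(q)$ otherwise. Up to isogeny and central factors, this is a Clifford step of index two.

The principal series of $\widehat G_n$ belonging to the trivial, respectively quadratic, character is labelled by bipartitions, that is, by *ordered* symbols of defect zero. Its Hecke algebra has type $B_n$ with parameters $(1,q)$.

The five marked characters give ten ordered symbols: five with $d=2t$ and five with $d=-2t$. These lie in at most two blocks, of defect two. Since $10>9$, there are exactly two, and each has the decomposition matrix of the original block.

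Adding a box changes $d$ by $+2$ or $-2$ according to its residue. So symbols with the same $n$ and $d$ have the same residue content. They lie in one block of the Hecke algebra [LM], and hence in one block of $\widehat G_n$. Thus the sign of $d$ separates the two blocks.

Now apply 5.2 to ordered symbols, with $r=2t+1$, and use Lemma 4. This identifies the marked matrices for $t$ and $t+1$. The case $t=1$ is $A_3$. Proposition 6 follows. ∎

## 6. Proof of Theorem B

The four Cartan matrices are distinct, and Broué's conjecture holds for the four principal blocks [KK]. By Theorem A and Lemma 2, it suffices to show that $b$ has one of the four Cartan matrices.

### 6.1. Reduction

By the Fong–Reynolds and Külshammer–Puig reductions [KP], we may replace $b$ by a Morita equivalent block of a group $X$ with two properties:

- every block of a normal subgroup covered by $b$ is $X$-stable;
- if such a block is nilpotent, the subgroup lies in $Z(X)O_3(X)$.

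A quasi-simple $G$ already has these properties.

The inertial quotient acts irreducibly on the defect group $D$, so $O_3(X)$ is $1$ or $D$. In the second case Lemma 2 finishes the proof.

Assume $O_3(X)=1$. Let $N$ be the product of the components of $X$, and $c$ the block of $N$ covered by $b$. Then $F^*(X)=Z(X)N$, and each component carries a non-nilpotent block. Irreducibility gives $D\le N$, so there are at most two components. By Schreier's conjecture, $X/N$ is solvable. It is a $3'$-group, because stability would force $D$ to cover any chief $3$-factor above $N$.

A *lifting set* for a block is a set of irreducible characters that reduces bijectively onto its irreducible Brauer characters. Lemmas 3(a), 3(b) and 1(c) give:

**(∗)** *If $c$ has an $X$-stable lifting set and $\rho(c)=9$, then $b$ has the Cartan matrix of $S_3\wr S_2$.*

If there are two components, both blocks have defect one. Then $c$ is flat and (∗) applies. So assume that $N$ is quasi-simple, with $3'$-centre, and not in $\mathscr E$.

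### 6.2. Alternating groups

If $N/Z(N)=A_6$, then $C_X(D)=DZ(X)$, and inertial quotient $D_8$ forces $X/Z(X)=S_6$. So for every $n$, the block $b$ is Morita equivalent to a weight two block of $A_n$, $S_n$ or a double cover.

Spin blocks of weight two have $l=2$ or $4$ [Ol]. Weight two blocks of $S_n$ have $l=5$, so Lemma 3(d) reduces $A_n$ to $S_n$. By [Sc], it suffices to consider the cores $\emptyset$, $(1)$, $(2)$, $(1^2)$, $(3,1^2)$. These give the matrices of $S_6$, $S_7$, $A_8$, $A_8$ and, by [CK], $S_3\wr S_2$.

### 6.3. Sporadic groups

Here $|X:NZ(X)|\le2$. By [No] and [MAt], the possibilities for $(k(c),l(c))$ are as follows.

- **$(6,5)$:** $M_{22}$, $2.M_{22}$, $4.M_{22}$, $Suz$, $O'N$. Lemma 3(d) would give $k(b)=6$, so these do not occur.
- **$(9,5)$:** $Co_1$, $2.HS$, $J_4$. The matrices are those of $S_6$, $A_8$, $A_8$ [KMN1, KMN2, KMN3]. Apply Lemma 3(d).
- **$(9,7)$:** $M_{11}$, $M_{23}$, $HS$ (two blocks), $HN$, $He$.

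In the last case, Lemma 3(d) requires an outer involution fixing exactly one simple module. The groups $M_{11}$ and $M_{23}$ have no outer automorphism. The principal block of $HS$ and the block of $HN$ [KMü] have diagonal Cartan numbers $4,4,4,3,3,3,2$, so an involution fixes at least three simple modules.

Two blocks remain, and their matrices are in [MAt]. The block of $He.2$ has the matrix of $S_3\wr S_2$, with $(a,b,c,d,x)$ of degrees $(102,2550,1920,1920,2058)$. The block of $HS.2$ has the matrix of $A_8$, with $(a,b,c,x,y)$ of degrees $(77,77,308,98,1540)$.

### 6.4. Groups of Lie type

In characteristic $3$, defect groups are trivial or Sylow, which leaves only $A_6$ and its double cover. The Tits group has no block of defect two. The double covers of $Sp_6(2)$, $O_8^+(2)$, $U_6(2)$ and $G_2(4)$ have no faithful block of defect two [MAt].

So we may assume $N=\mathbf G^F/Z$, where $\mathbf G$ is simple and simply connected in characteristic different from $3$, and $Z$ is central and contains $Z(\mathbf G^F)_3$.

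Choose a regular embedding $\mathbf G\le\widetilde{\mathbf G}$ such that the automorphisms of $\mathbf G^F$ extend to $\widetilde G=\widetilde{\mathbf G}^F$. Let $\tilde c\subseteq\mathcal E_3(\widetilde G,s)$ be a block above $c$. Let $\mathbf L$ be dual to the smallest Levi subgroup containing the centraliser of $s$.

By [BR, BDR], Lusztig induction gives a Morita equivalence between $\tilde c$ and an isolated block $c_L$ of $\mathbf L^F$, and these blocks have a common defect group $\widetilde D$. The equivalence preserves $3$-rationality and marked characters. Write $[\mathbf L,\mathbf L]^F=\prod K_i$, with one factor for each $F$-orbit of simple components, and put $D_i=\widetilde D\cap K_i$.

**Case I: no $Z(K_i)$ has order divisible by $3$.**

Then $\prod D_i$ embeds in $D$, and $\widetilde D=Z(\mathbf L)^F_3\times\prod D_i$ is abelian. Up to central factors, $c_L$ is a tensor product of isolated blocks of groups with connected centre, one for each $K_i$. Each of these has defect at most one or is covered by Proposition 6. (The unipotent blocks of ${}^2F_4$ have cyclic or Sylow defect groups [Ma], so this type gives no further case.)

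Hence $\tilde c$ is flat or, up to a central $3$-group factor, has one of the two marked matrices of Proposition 6.

Let $G_1/\mathbf G^F$ be the $3'$-part of $\widetilde G/\mathbf G^F$, and let $c_1$ be the block of $G_1$ covered by $\tilde c$. We have $\widetilde G=G_1Z(\mathbf L)^F_3$. By Knörr's theorem [Kn], every simple $\tilde c$-module has vertex $\widetilde D$. So all simple $c_1$-modules are $\widetilde G$-stable. Restriction therefore matches the simple modules of $\tilde c$ and $c_1$, and divides the Cartan matrix by $|\widetilde G:G_1|$. Factoring out $Z$ divides it by $|Z|_3$.

*Suppose $\tilde c$ is flat.* Then $\rho(c)=9$ by Lemma 3(b). Restrict the $3$-rational lifts to $G_1$, and apply Lemma 3(a) to the set of all their twists by linear characters of $G_1/\mathbf G^F$. Their constituents in $c$ form a lifting set. It does not depend on $\tilde c$, since any two choices differ by a linear character of $3'$-order. So it is $X$-stable, and (∗) applies.

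*Suppose $\tilde c$ is not flat.* Then $c_1$ gives a block of $G_1/Z$ with one of the two marked matrices. The marked matrix of $A_8$ has no non-trivial symmetry. The only one for $S_6$ is $x\leftrightarrow y$.

Twisting by a linear character $\hat z$ cannot induce this symmetry. Indeed, if the twist stabilises $\tilde c$, then $zs=s^g$ for some $g$, and the twist permutes Deligne–Lusztig characters as $g$ permutes the maximal tori of the centraliser of $s$. The element $g$ normalises the unique factor of positive weight. That factor has type $B$, $C$ or $F_4$, so $g$ acts on it by an inner-diagonal automorphism and fixes its classes of maximal tori. But the two principal series characters of that factor corresponding to $ax$ and $ay$ have different Deligne–Lusztig multiplicities [DM, §6].

So the nine characters lie over nine different $G_1$-orbits of characters of $N$. Since $k(c)\le9$, each of these orbits meets $\mathrm{Irr}(c)$ exactly once. By Lemma 3(c), $c$ has the same marked matrix.

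Automorphisms preserve the union of the Lusztig series of $3'$-elements, and hence the marking. So $X$ acts on $\mathrm{Irr}(c)$ through a group of order at most two. Apply Lemma 3(c) to the kernel of this action, and then Lemma 3(d). It follows that $b$ has the matrix of $S_6$ or $A_8$.

**Case II: some $Z(K_i)$ has order divisible by $3$.**

We show that this case cannot occur. Here $K_i=SL_m^\epsilon(Q)$ with $3\mid\gcd(m,Q-\epsilon)$, or $K_i=E_6^\epsilon(q)$ with $3\mid q-\epsilon$. All isolated blocks of these groups have non-abelian defect groups [FS, En, KeM]. So $D_i$ maps onto $D$. This leaves two possibilities: the principal block of $SL_3^\epsilon(Q)$, and the unipotent block of $E_6^\epsilon(q)$ with cuspidal pair of type $D_4$. In particular $\mathbf G$ has type $A$ or $E_6$.

In both cases the defect group in the adjoint group of $K_i$ is non-abelian of order $27$. So $\widetilde D$ induces an automorphism of order $3$ on $D$. By the Harris–Knörr correspondence, we may assume that $\widetilde D$ fixes the canonical character $\theta\in\mathrm{Irr}(C_N(D))$ of a maximal Brauer pair of $c$.

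In both cases, too, $c$ contains three characters with distinct $a$-invariants. Their unipotent supports have distinct dimensions [GM2]. So their orbit sums under $\operatorname{Aut}(N)_c$ are linearly independent on unipotent elements. Hence $\operatorname{Aut}(N)_c$ has at least three orbits on $\mathrm{IBr}(c)$.

We now use Dade's commutator pairing [Da]. Let $E$ be the inertial quotient of $c$, which is a $2$-group. Let $A_0$ be the group of automorphisms of $N$ that centralise $D$ and fix $\theta$. Each $\sigma\in A_0$ multiplies a projective extension of $\theta$ to $N_N(D)_\theta$ by a linear character $\omega_\sigma$ of $E$. For any $Y\trianglerighteq N$, an element $n\in E$ acts on the characters of $C_Y(D)_\theta$ above $\theta$ by tensoring with $y\mapsto\omega_y(n)$. Put
$$E_0=\bigcap_{\sigma\in A_0}\ker\omega_\sigma.$$

First take $Y=N\rtimes S$, where $S$ is a Schur cover of a Sylow $2$-subgroup of $A_0$. Then $\theta$ extends to $C_Y(D)$, and an extension has stabiliser $E_0$ in $E$. So $Y$ has a block covering $c$ with defect group $D$ and inertial quotient $E_0$. This block has at least three simple modules, so $|E_0|>2$.

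But $E_0\le GL_2(3)$ is a $2$-group normalised by an element of order $3$. Hence $E_0=Q_8$. Now taking $Y=X$ shows that $Q_8$ lies in the inertial quotient $D_8$ of $b$, a contradiction.

This completes the proof of Theorem B. ∎
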